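\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\EE}{\mathbb E}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}{Conjecture}

\begin{document}

\title[Local rigidity of minimal hypersurfaces in $\mathbb S^5$]{Minimal hypersurfaces in $\mathbb S^5$ with constant scalar curvature and constant Gauss curvature are isoparametric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every piece of a minimal hypersurface in $\mathbb S^5$ whose scalar curvature and Gauss--Kronecker curvature are constant is isoparametric. Neither compactness nor completeness is assumed. We also prove, in every dimension, that a germ of a minimal hypersurface of constant scalar curvature in a sphere extends to a complete one.
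\end{abstract}
\maketitle

\section{Introduction}
The second fundamental form $A$ of a minimal hypersurface $M$ in $\mathbb S^{n+1}$ satisfies Simons' identity \cite{Sim}
\begin{align}\label{simons}
\tfrac12\Delta\abs{A}^2=\abs{\nabla A}^2+(n-\abs{A}^2)\abs{A}^2 .
\end{align}
The scalar curvature of $M$ is $n(n-1)-\abs{A}^2$. If it is constant, then either $A=0$ or $\abs{A}^2\ge n$, and equality characterizes the Clifford hypersurfaces \cite{CDK,Law}. Chern asked whether the possible constants form a discrete set when $M$ is closed, and Peng--Terng \cite{PT} found a gap above $n$. The problem is now usually posed in the following strong form.

\begin{conj}\label{chern}
Every closed minimal hypersurface of constant scalar curvature in $\mathbb S^{n+1}$ has constant principal curvatures, that is, it is isoparametric.
\end{conj}

Chang \cite{Cha} settled the case $n=3$. For $n=4$ the known results require one more curvature function to be constant. Deng--Gu--Wei \cite{DGW} treated $\operatorname{tr}A^3=0$, and He--Xu--Zhao \cite{HXZ} treated constant $\operatorname{tr}A^3$. Cui \cite{Cui} proved that $M$ is totally geodesic if the Gauss (or Gauss--Kronecker) curvature $K=\det A$ vanishes. Ge--Liu--Luo--Yan \cite{GLLY} and Deng--Kou \cite{DK} then proved Conjecture \ref{chern} for $n=4$ and any constant $K$. All these theorems concern closed hypersurfaces.

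For $n=3$, Bryant conjectured that closedness is unnecessary (see \cite{Cha}), and Qian--Tao \cite{QT} have recently proved this. For $n\ge4$, local rigidity is known when there are three distinct principal curvatures \cite{ABSW}, and when $n\ge5$, there are four, and $\operatorname{tr}A^3$ is constant \cite{CCL}. In these cases some principal curvature is multiple.

In this paper we remove the global hypothesis from the theorems of \cite{Cui,GLLY,DK}.

\begin{theorem}\label{main}
Let $M$ be a connected minimal hypersurface in $\mathbb S^5$, not necessarily closed or complete, with constant scalar curvature and constant Gauss curvature. Then $M$ is isoparametric. Thus it is locally an open part of an equator, of $\mathbb S^1(\frac12)\times\mathbb S^3(\frac{\sqrt3}2)$, of $\mathbb S^2(\frac1{\sqrt2})\times\mathbb S^2(\frac1{\sqrt2})$, or of Cartan's minimal hypersurface with four principal curvatures.
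\end{theorem}

The first step of the proof holds in all dimensions and needs no assumption on $K$. It shows that the local and the complete versions of Conjecture \ref{chern} are equivalent.

\begin{theorem}\label{ext}
Let $M$ be a minimal hypersurface in $\mathbb S^{n+1}$ with constant scalar curvature. Then every point of $M$ has a neighbourhood which is an open part of a complete minimal hypersurface with constant scalar curvature.
\end{theorem}

Together with a theorem of Ferus, this also carries Cui's theorem to infinitely many dimensions.

\begin{cor}\label{power}
If $n$ is a power of $2$, every minimal hypersurface in $\mathbb S^{n+1}$ with constant scalar curvature and zero Gauss curvature is totally geodesic.
\end{cor}

Some condition on $n$ is necessary, because of Cartan's examples with $n=3,6,12,24$. We have not been able to remove the hypothesis on $K$ from Theorem \ref{main}, so Conjecture \ref{chern} for $n=4$ is not settled here.

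Completeness alone does not allow the integration by parts used in the closed case, since the volume may grow exponentially. Most of the work goes into showing that some limit of $M$ carries an invariant mean for which Stokes' theorem holds. The integral argument that follows is adapted from the closed case. It uses differential forms of the kind introduced by de Almeida--Brito \cite{AB}, the cut-off of Tang--Yan \cite{TY}, and the vanishing of the Euler class as in \cite{Cui,GLLY}. Working on a compact space of jets and studying the critical points of $\operatorname{tr}A^3$ is also the strategy of \cite{QT} for $n=3$.

Section 2 collects notation and known results. Section 3 contains the proofs of Theorem \ref{ext} and Corollary \ref{power}, and Section 4 that of Theorem \ref{main}.

\section{Preliminary}
Hypersurfaces are connected, immersed and equipped with a unit normal. Being minimal, they are real analytic. For an orthonormal frame $\{e_i\}$ with dual frame $\{\omega_i\}$, put $\omega_{ij}=\langle\nabla e_i,e_j\rangle$. The components of $A,\nabla A,\nabla^2A,\dots$ are $h_{ij},h_{ijk},h_{ijkl},\dots$, and covariant derivatives of a function are written after a comma. The tensor $h_{ijk}$ is symmetric.

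Suppose $h_{ij}=\lambda_i\delta_{ij}$ at a point, and put $\lambda_{ij}=\lambda_i-\lambda_j$. The Gauss and Ricci equations give
\begin{gather}
d\omega_{ij}=\sum_k\omega_{ik}\wedge\omega_{kj}-\Omega_{ij},\qquad \Omega_{ij}=(1+\lambda_i\lambda_j)\,\omega_i\wedge\omega_j,\label{gauss}\\
h_{iikk}-h_{kkii}=\lambda_{ik}(1+\lambda_i\lambda_k).\label{ricci}
\end{gather}
Components of $\nabla^2A$ whose indices do not form two pairs are totally symmetric. Where the principal curvatures are simple, a principal frame satisfies
\begin{align}\label{eig}
\omega_{ij}(e_k)=\frac{h_{ijk}}{\lambda_{ij}},\qquad \lambda_{i,k}=h_{iik},\qquad
\lambda_{i,kl}=h_{iikl}+2\sum_{j\ne i}\frac{h_{ijk}h_{ijl}}{\lambda_{ij}}.
\end{align}
We always assume that $S=\abs{A}^2$ is constant. Then
\begin{align}\label{nabla}
\Delta A=(n-S)A,\qquad \abs{\nabla A}^2=S(S-n).
\end{align}

The minimal isoparametric hypersurfaces in $\mathbb S^5$ are the four listed in Theorem \ref{main} (see \cite{CR}). Only Cartan's has $S>4$. Its principal curvatures are $\pm(\sqrt2\pm1)$, so $S=12$ and $K=1$.

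\begin{lem}[Ferus \cite{Fer}]\label{ferus}
Let $M$ be a complete hypersurface in $\mathbb S^{n+1}$ and let $\nu=\min_M\dim\ker A$. If $0<\nu<n$, then $\nu<\varrho(n-\nu)$, where $\varrho$ is the Radon--Hurwitz number.
\end{lem}

We also use Hironaka's theorem \cite{Hir} in the following form. A smooth affine variety over $\mathbb R$ is the complement of a simple normal crossings divisor in a smooth projective variety over $\mathbb R$.

\section{Proof of the extension theorem}
Let $F$ be a component of the orthonormal frame bundle of $M$. Let $\cR_k$ be the real algebra of functions on $F$ generated by the components of $A,\dots,\nabla^kA$, and let $\cR=\bigcup_k\cR_k$. By analyticity $\cR$ is a domain. The standard horizontal vector fields $H_1,\dots,H_n$ are derivations of $\cR$.

By \eqref{nabla} and the Ricci identities, the components of $\Delta\nabla^kA$ lie in $\cR_k$. Hence $\sum_iH_i^2$ maps $\cR_{k-1}$ into $\cR_k$. Since $\abs{\nabla^{k+1}A}^2=\frac12\Delta\abs{\nabla^kA}^2-\langle\nabla^kA,\Delta\nabla^kA\rangle$, induction gives universal polynomial identities
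\begin{align}\label{tower}
\abs{\nabla^kA}^2\in\cR_{k-1}\qquad(k\ge1).
\end{align}
In particular, each element of $\cR$ is bounded on the set of all homomorphisms $\cR\to\mathbb R$.

\begin{lem}\label{fg}
There is a nonzero $g_0\in\cR$ such that $\cR[1/g_0]$ is the coordinate ring of a smooth affine variety $\mathcal U$ over $\mathbb R$.
\end{lem}
\begin{proof}
In a chart given by central projection, write a piece of $M$ as the graph of a function $u(x)$. Let $L_k$ be the field generated by $x$ and the derivatives $u_\alpha$ with $\abs\alpha\le k$. Order these derivatives by degree and then lexicographically. Call $u_\alpha$ \emph{dependent} if it is algebraic over the field generated by $x$ and the preceding derivatives, and \emph{free} otherwise.

Differentiating the minimal equation of a dependent derivative shows that each of its proper derivatives, of order $k$ say, is an affine function over $L_{k-1}$ of the preceding derivatives of order $k$. By Dickson's lemma, for large $k$ all dependent derivatives of order $k$ arise in this way. So all derivatives of order $k$ are affine functions of the free ones, and these are algebraically independent over $L_{k-1}$.

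Now $\abs{\nabla^{k-2}A}^2$ is a quadratic polynomial over $L_{k-1}$ in the derivatives of order $k$, with positive definite leading part. If there were a free derivative of order $k$, this function would be transcendental over $L_{k-1}$. But \eqref{tower}, evaluated in a Gram--Schmidt frame, shows that it is algebraic. Thus $L_k=L_{k-1}$ for all large $k$.

The fraction field of $\cR$ lies in a finitely generated extension of $\bigcup_kL_k$, so it is finitely generated. Hence $\cR_{N+1}\subset\cR_N[1/g_0]$ for some $N$ and some nonzero $g_0\in\cR_N$. The ring $\cR_N[1/g_0]$ is then stable under the $H_i$, so it contains $\cR$. Replacing $g_0$ by a suitable multiple removes the singular locus.
\end{proof}

\begin{lem}\label{est}
There is a constant $C$ such that $\abs{\nabla^kA}\le C^{k+1}k!$ for all $k$, on $M$ and on every analytic continuation of $M$.
\end{lem}
\begin{proof}
Let $\overline{\mathcal U}$ be a compactification given by Hironaka's theorem. At a real point of $\overline{\mathcal U}$ choose real local coordinates $z_1,\dots,z_d$, and a small closed complex polydisc in which $\overline{\mathcal U}\setminus\mathcal U\subset\{z_1\cdots z_d=0\}$. There an element of $\cR$ is a holomorphic function divided by a monomial. It is bounded at the real points of $\mathcal U$, so it is holomorphic on the whole polydisc.

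The $H_i$ are holomorphic vector fields near the distinguished boundary torus of the polydisc. Cauchy's estimates give $\abs{H_{i_1}\cdots H_{i_k}h_{ij}}\le C^{k+1}k!$ on this torus. These functions belong to $\cR$, so the maximum principle gives the same bound on the polydisc.

Finitely many such polydiscs cover $\overline{\mathcal U}(\mathbb R)$. The frames with $g_0\ne0$ are dense in $F$ and define real points of $\mathcal U$, so the estimate holds on $M$. An analytic continuation of $M$ has the same algebra $\cR$, and hence the same constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Let $x:\widehat M\to\mathbb S^{n+1}$ be the maximal analytic continuation of a germ of $M$, that is, its component in the space of germs of cooriented analytic hypersurfaces. It is minimal and has $\abs A^2=S$. Let $p\in\widehat M$. In a parallel frame along $\exp_p(tv)$, the matrix of $A$ is $\sum_k t^k\nabla^k_{v,\dots,v}A/k!$. By Lemma \ref{est}, this series converges and is uniformly bounded for $0\le t\le1$ and complex $v$ with $\abs v\le\delta$, where $\delta$ does not depend on $p$.

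The point $x$, the normal and the parallel frame solve a linear differential equation whose coefficients are given by $v$ and this matrix. So $x\circ\exp_p$ extends holomorphically to $\abs v<\delta$ with a uniform bound. After decreasing $\delta$ uniformly, the extension embeds the real $\delta$-ball with metric within a factor $2$ of the Euclidean one. By maximality $\widehat M$ contains this ball. As $p$ is arbitrary, $\widehat M$ is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{power}]
By analyticity $\det A=0$ on the complete extension, so $\nu>0$ in Lemma \ref{ferus}. If $\nu<n$, the same power of $2$ divides $\nu$ and $n-\nu$ exactly. Then $\varrho(n-\nu)=\varrho(\nu)\le\nu$, a contradiction.
\end{proof}

\section{Proof of the main theorem}
From now on $n=4$, and $S>4$ and $K\ne0$ are constants attained by some minimal hypersurface.

Let $\cX$ be the set of \emph{jets} $(h_{ij},h_{ijk},\dots)$ at orthonormal frames of all minimal hypersurfaces with these constants, with the product topology. By Theorem \ref{ext} and its proof, a jet determines a complete, simply connected, framed hypersurface $M$ up to congruence. The jets at all positively oriented frames of $M$ form the \emph{leaf} of $M$.

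Complete minimal hypersurfaces with $\abs A^2=S$ are locally graphs over discs of a fixed size, with uniform estimates of all orders. Hence $\cX$ is compact, and parallel transport along a prescribed broken geodesic is a homeomorphism of $\cX$. So the closure of a leaf is a union of leaves. It contains a \emph{minimal set} $\cY$, that is, a nonempty closed union of leaves in which every leaf is dense. We write $M\in\cY$ if the leaf of $M$ lies in $\cY$. Compactness gives the following recurrence property.
\begin{itemize}
\item[(R)] For each nonempty open $O\subset\cY$ there is $R>0$ such that every ball of radius $R$ in any $M\in\cY$ contains a frame with jet in $O$.
\end{itemize}

Put $f=\frac13\operatorname{tr}A^3$. The characteristic polynomial of $A$ is
\[
P(x)=x^4-\tfrac S2x^2-fx+K=x\,(\varphi(x)-f),\qquad \varphi(x)=x^3-\tfrac S2x+\tfrac Kx .
\]
There are at least three distinct principal curvatures at every point. Indeed, for given $S$, the extreme values $S^2/16$ and $-S^2/48$ of $K$ are attained exactly when there are two. In that case the principal curvatures would be constant, and $S=4$. In particular $S^2\ne16K$. We call a point \emph{regular} if there are four distinct principal curvatures, and \emph{double} otherwise.

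At regular points we use a principal frame and put
\[
P_i=P'(\lambda_i),\quad \tau_i=\frac{d\lambda_i}{df}=\frac{\lambda_i}{P_i}=\frac1{\varphi'(\lambda_i)},\quad p_k=e_k(f),\quad q_l=h_{ijk},
\]
where $\{i,j,k,l\}=\{1,2,3,4\}$ in the last formula. Thus $h_{iik}=\tau_ip_k$. The vector $\tau$ spans the solutions of $\sum\tau_i=\sum\lambda_i\tau_i=\sum\tau_i/\lambda_i=0$. We also write $\tau_{ij}=\tau_i-\tau_j$ and $W_k=3\sum_i\tau_i^2-2\tau_k^2>0$.

At a double point let $\lambda_1=\lambda_2=a$, $\lambda_3=b$, $\lambda_4=c$. Near it, let $E$ be the smooth plane field belonging to $\lambda_1,\lambda_2$. Take an orthonormal frame $e_1,e_2$ of $E$ and put $Z=(e_1-ie_2)/\sqrt2$. With $T=\nabla A$, define
\[
\psi=A(Z,Z),\quad \alpha=T(Z,Z,Z),\quad \beta_j=T(Z,Z,e_j)\ \ (j=3,4),\quad \gamma=T(Z,e_3,e_4).
\]
We have $\lambda_{12}^2=4\abs\psi^2$ and $\varphi''(a)\ne0$. So $f$, $\lambda_1+\lambda_2$, $\lambda_3$ and $\lambda_4$ are smooth functions of $\abs\psi^2$. Hence $T(Z,\bar Z,\cdot)$, $T(e_3,e_3,\cdot)$ and $T(e_4,e_4,\cdot)$ lie in the ideal $I$ generated by $\psi$ and $\bar\psi$.

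Define linear functionals on polynomials of degree at most $2$ by
\begin{align*}
\cM(1)&=\tfrac16S(S-4),& \cM(x)&=-f\,(1+12K/S),& \cM(x^2)&=2K(S-4),\\
\cL(1)&=\tfrac16,& \cL(x)&=2K/(Sa),& \cL(x^2)&=-K/(2a^2).
\end{align*}

\begin{lem}\label{moments}
Let $r$ be a polynomial of degree at most $2$. At regular points,
\begin{align}\label{reg}
\sum_lr(\lambda_l)\,q_l^2+\sum_kd_k(r)\,p_k^2=\cM(r).
\end{align}
Here $d_k(r)$ is linear in $r$ and polynomial in $\lambda_i^{\pm1},\lambda_{ij}^{-1}$, and
\[
d_k(1)=\frac{W_k}6,\qquad d_k(x^2)=-\frac K2\Big(\sum_i\frac{\tau_i^2}{\lambda_i^2}+2\sum_{i\ne k}\frac{\tau_i^2}{\lambda_i\lambda_k}\Big).
\]
Near a double point, modulo $I^2$,
\begin{align}\label{dbl}
r(c)\abs{\beta_3}^2+r(b)\abs{\beta_4}^2+2r(a)\abs\gamma^2+2\cL(r)\abs\alpha^2-2r'(a)\RE(\bar\psi\gamma^2)\equiv\cM(r).
\end{align}
Moreover, $K>0$.
\end{lem}
\begin{proof}
Differentiating $\operatorname{tr}A$, $\abs A^2$ and $\log\abs{\det A}$ twice gives
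\[
\sum_ih_{iikk}=0,\qquad\sum_i\lambda_ih_{iikk}=-\sum_{i,j}h_{ijk}^2,\qquad\sum_i\frac{h_{iikk}}{\lambda_i}=\sum_{i,j}\frac{h_{ijk}^2}{\lambda_i\lambda_j}.
\]
Multiply \eqref{ricci} by $\lambda_i$, by $\lambda_k/\lambda_i$ and by $1/\lambda_i$, and sum over $i,k$. This gives
\begin{gather*}
\frac16\sum h_{ijk}^2=\cM(1),\qquad
\frac KS\sum\Big(\frac{\lambda_k}{\lambda_i\lambda_j}+\frac1{\lambda_k}\Big)h_{ijk}^2=\cM(x),\\
-\frac K2\sum\frac{h_{ijk}^2}{\lambda_i\lambda_j}=\cM(x^2).
\end{gather*}
For $\{i,j,k,l\}=\{1,2,3,4\}$, the total coefficients of $h_{ijk}^2$ are $1$, $\lambda_l$ and $\lambda_l^2$. This proves \eqref{reg}.

Near a double point, in a principal frame,
\[
r(\lambda_2)h_{134}^2+r(\lambda_1)h_{234}^2\equiv2r(a)\abs\gamma^2-2r'(a)\RE(\bar\psi\gamma^2).
\]
The other terms linear in $\psi$ contain a factor $T(Z,\bar Z,\cdot)$, $T(e_3,e_3,\cdot)$ or $T(e_4,e_4,\cdot)$, so they lie in $I^2$. This proves \eqref{dbl}.

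Finally, as in the closed case \cite{GLLY}, consider a jet at which $f$ is maximal on $\cX$. There $df=0$. If $K<0$, then for $r=x^2$ the left side of \eqref{reg} or \eqref{dbl} is nonnegative and the right side is negative.
\end{proof}

Since $K>0$, we can order the principal curvatures as $\lambda_1\ge\lambda_2>0>\lambda_3\ge\lambda_4$. The function $\varphi$ is odd, and strictly convex on $(0,\infty)$, where it has a minimum $-f_*<0$. Thus $\abs f\le f_*$, and the double points form the two sets
\[
\Sigma_1=\{\lambda_1=\lambda_2\}=\{f=-f_*\},\qquad\Sigma_2=\{\lambda_3=\lambda_4\}=\{f=f_*\}.
\]
Reversing the normal interchanges them. At regular points $\tau_1,\tau_4>0>\tau_2,\tau_3$.

\begin{lem}\label{alpha}
At every double point $\alpha\ne0$. Consequently $\psi$ vanishes transversally.
\end{lem}
\begin{proof}
We may take the point $o$ in $\Sigma_1$. Write $b=-a(1-t)$ and $c=-a(1+t)$ with $0<t<1$. Then $S=2a^2(2+t^2)$, $K=a^4(1-t^2)$ and $f<0$. Put
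\[
u=\frac1{a-b},\qquad v=\frac1{a-c},\qquad w=\frac1{b-c},
\]
so that $u>0$ and $w>v>0$. Let $D$ be the connection induced on $E$, and let $\zeta,\bar\zeta$ be dual to $Z,\bar Z$. In this proof $\equiv$ means congruence modulo $I$. Every formula has a \emph{mirror}, obtained by interchanging $3\leftrightarrow4$, $b\leftrightarrow c$, $u\leftrightarrow v$ and changing the signs of $w$ and $t$.

We have $D\psi\equiv\alpha\zeta+\beta_3\omega_3+\beta_4\omega_4$, so the first assertion implies the second. Also
\[
\langle\nabla Z,e_3\rangle\equiv u(\beta_3\zeta+\gamma\omega_4),\qquad\langle\nabla e_3,e_4\rangle\equiv w(\gamma\zeta+\bar\gamma\bar\zeta).
\]
Let $a',b'$ be the derivatives at $o$ of $\frac12(\lambda_1+\lambda_2)$ and $\lambda_3$ with respect to $\abs\psi^2$. Differentiating $T(e_3,e_3,\cdot)=d\lambda_3$ and $T(Z,\bar Z,\cdot)=\frac12d(\lambda_1+\lambda_2)$ along $Z$ gives
\begin{gather*}
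h_{33ZZ}\equiv-2w\gamma^2,\qquad h_{334Z}\equiv b'\alpha\bar\beta_4+2u\beta_3\bar\gamma,\\
h_{Z\bar ZZZ}\equiv0,\qquad h_{Z\bar Z3Z}\equiv a'\alpha\bar\beta_3-v\beta_4\bar\gamma .
\end{gather*}
Modulo $I$, these components and $h_{ZZZ3}$ are symmetric in their indices. Therefore
\begin{equation}\label{Dform}
\begin{gathered}
D_{\bar Z}\alpha\equiv0,\qquad\theta:=D_3\alpha\equiv D_Z\beta_3-(w-v)\beta_4\gamma,\qquad D_3\beta_3\equiv-2(w-v)\gamma^2,\\
D_3\gamma\equiv b'\alpha\bar\beta_4+(2u-v)\beta_3\bar\gamma,\qquad D_{\bar Z}\beta_3\equiv(a'-u)\alpha\bar\beta_3+(w-v)\beta_4\bar\gamma .
\end{gathered}
\end{equation}

Let $r_a=(x-b)(x-c)$, $r_b=(x-a)(x-c)$ and $r_c=(x-a)(x-b)$. From the definition of $\cL$ and from $\partial P/\partial f=-x$,
\begin{gather*}
\cL(r_a)=\frac{a^2(1-t^2)(4-t^2)}{3(2+t^2)},\qquad
\cL(r_c)=-\frac{a^2(1-t)(2+t)(4+4t+3t^2)}{6(2+t^2)},\\
b'=-\frac{(1-t)(2+t)}{2at(2-t)}.
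\end{gather*}
So $\cL(r_c)$ and its mirror $\cL(r_b)$ are negative.

Suppose $\alpha(o)=0$. The coefficients of $r_a$ are positive, so $\cM(r_a)>0$ and \eqref{dbl} gives $\gamma(o)\ne0$. Rotate $Z$ so that $\gamma(o)>0$. For $r_b=x^2+atx-a^2(1+t)$, \eqref{dbl} gives $\cM(r_b)\le0$. Hence $6(1-t)<2+t^2$, and $t>\frac12$.

Apply $D_3$ to \eqref{dbl} with $r=r_c$ and with $r=r_a$, and use \eqref{Dform}:
\begin{gather}
2\cL(r_c)\RE(\bar\alpha\theta)\equiv\tfrac3u\RE(\bar\beta_3\gamma^2),\label{one}\\
2\cL(r_a)\RE(\bar\alpha\theta)+\tfrac{2b'}{uv}\RE(\bar\alpha\beta_4\gamma)+\tfrac3w\RE(\bar\beta_3\gamma^2)\equiv0.\notag
\end{gather}
Since
\[
\cL(r_a)+\frac uw\cL(r_c)=\frac{a^2(1-t)(2+t)^3(1-2t)}{3(2+t^2)(2-t)},
\]
eliminating $\RE(\bar\beta_3\gamma^2)$ yields
\begin{align}\label{two}
\RE\big(\bar\alpha(\theta-\kappa\beta_4\gamma)\big)\equiv0,\qquad\kappa=-\frac{3(2+t^2)}{2t-1}(w-v)<-2(w-v).
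\end{align}
From now on we evaluate at $o$. By \eqref{one} and its mirror, $\beta_3$ and $\beta_4$ are purely imaginary. The operator $D_Z$ annihilates $I$ at $o$, and so does $D_j$ if $\beta_j=0$. With $\mu=D_Z\alpha$, \eqref{two} shows that
\begin{align}\label{alt}
\mu=0\quad\text{or}\quad\theta=\kappa\beta_4\gamma .
\end{align}
There are three possibilities.
\begin{itemize}
\item $\beta_4=0$. Applying $D_4$ to the mirror of \eqref{one} gives $\cL(r_b)\abs{D_4\alpha}^2=3(u+w)\gamma^4/v$. The left side is nonpositive and the right side is positive.

\item $\beta_3=0\ne\beta_4$. Applying $D_3$ and $D_Z$ to \eqref{one} gives
\[
\cL(r_c)\abs\theta^2=-3(w-v)\gamma^4/u,\qquad2\cL(r_c)\,\mu\bar\theta=3\gamma^2\theta/u .
\]
So $\theta\ne0$ and $\mu\ne0$. By \eqref{alt}, $\theta=\kappa\beta_4\gamma$ is imaginary, and hence $\mu>0$. On the other hand, applying $D_ZD_Z$ to \eqref{dbl} with $r=r_c$ gives
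\[
(a-b)\mu=2r_c(c)\,(\kappa+w-v)(w-v)\abs{\beta_4}^2<0 .
\]

\item $\beta_3\beta_4\ne0$. By \eqref{dbl}, the moduli of $\beta_3,\beta_4,\gamma$ are stationary along $E$. So $D_Z\beta_3=\overline{D_{\bar Z}\beta_3}=-(w-v)\beta_4\gamma$ and $\theta=-2(w-v)\beta_4\gamma$. By \eqref{alt}, $\mu=0$. Then \eqref{one} and its mirror show that the real parts of $\bar\beta_3\gamma^2$ and $\bar\beta_4\gamma^2$ are stationary along $E$. These two functions are nonzero and imaginary at $o$ and have stationary moduli, so they are stationary. Hence $D_{\bar Z}(\beta_3/\beta_4)=0$. By \eqref{Dform} this says $(w-v)\beta_4^2=-(w+u)\beta_3^2$, which is impossible because $\beta_3/\beta_4$ is real.
\end{itemize}
Each case gives a contradiction.
\end{proof}

We turn to the regular critical points of $f$. Let $\cX^\circ\subset\cX$ be the set of jets at ordered principal frames of regular points. Let $\cA_k$ be the algebra of functions on $\cX^\circ$ generated by $\lambda_i^{\pm1}$, $\lambda_{ij}^{-1}$ and the components of $\nabla A,\dots,\nabla^kA$, and let $\cA=\bigcup_k\cA_k$. The $e_i$ are derivations of $\cA$. Identities valid at all regular points hold in $\cA$, and so in any field to which $\cA$ is mapped. By \eqref{eig},
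\begin{align}\label{hess}
h_{iikm}=\tau_if_{,km}+\frac{d\tau_i}{df}p_kp_m-2\sum_{j\ne i}\frac{h_{ijk}h_{ijm}}{\lambda_{ij}} .
\end{align}
For $\{i,j,k,l\}=\{1,2,3,4\}$, expanding $h_{ijkl}=h_{1234}$ and $h_{ijki}=h_{iijk}$ with \eqref{eig} gives
\begin{align}
e_l(q_l)&=h_{1234}-\sum_{i\ne l}\Big(\frac{\tau_l}{\lambda_{li}}+\frac{\tau_{jk}}{\lambda_{jk}}\Big)p_iq_i,\label{ql}\\
e_i(q_l)&=\tau_if_{,jk}+\frac{C_{il}}{P_l}q_jq_k-\Big(\frac{2\tau_j}{\lambda_{ij}}+\frac{2\tau_k}{\lambda_{ik}}+\frac{\tau_{jk}}{\lambda_{jk}}\Big)p_iq_l+\frac{\tau_i}{\lambda_{il}}p_lq_i+\cdots,\label{qi}
\end{align}
where the dots stand for a multiple of $p_jp_k$, and
\[
C_{il}=\lambda_{ij}\lambda_{lk}+\lambda_{ik}\lambda_{lj}=3(\lambda_i\lambda_l+\lambda_j\lambda_k)+S/2 .
\]

\begin{lem}\label{crit}
Under any homomorphism from $\cA$ to a field which sends $p_1,\dots,p_4$ to $0$, the following hold.
\begin{enumerate}
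\item Some $q_l$ is zero and some $q_l$ is not.
\item $h_{1234}=0$. If $q_l\ne0$, then $\tau_if_{,jk}=-C_{il}q_jq_k/P_l$ for $\{i,j,k,l\}=\{1,2,3,4\}$.
\item There is $\Lambda$ such that, for each $m$,
\begin{align}\label{dir}
\sum_{i,j,k}h_{ijkm}^2+\tau_m\Lambda=E_m .
\end{align}
Here $E_m$ is a universal sum of terms of the types $TTU_m/\lambda_{ij}$, $TTTT/(\lambda_{ij}\lambda_{kl})$, $TT$ and $\lambda_i\lambda_jTT$, where $T$ stands for a component of $\nabla A$, and $U_m$ for a component of $\nabla^2A$ with an index $m$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{reg}, $\sum q_l^2\ne0$. Differentiating \eqref{reg} gives $\sum_lr(\lambda_l)q_le_m(q_l)=0$ for all $r$. So $P_lq_le_m(q_l)$ does not depend on $l$, and by \eqref{ql},
\begin{align}\label{ker}
P_lq_le_m(q_l)=P_mq_mh_{1234}.
\end{align}
Suppose $\Pi=q_1q_2q_3q_4\ne0$. Put $s_i=P_i/\tau_i$ and $z_i=h_{1234}P_i^2q_i^2/(\tau_i\Pi)$. Then \eqref{qi} and \eqref{ker} give $P_iP_lq_iq_lf_{,jk}/\Pi+C_{il}s_i=z_i$. The first term is symmetric in $i,l$, so $C_{il}(s_i-s_l)=z_i-z_l$. Summing around a triangle,
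\[
(C_{12}-C_{13})s_1+(C_{23}-C_{12})s_2+(C_{13}-C_{23})s_3=0,
\]
and similarly for the other three triangles. The three coefficients have sum zero and are nonzero; for instance $C_{12}-C_{13}=3\lambda_{14}\lambda_{23}$. The Klein four-group preserves $C$ and permutes the four equations, so their solution space is spanned by characters of this group. No nontrivial character is a solution. Hence all $s_i$ are equal, and
\[
S^2-16K=\sum\lambda_iP_i=s_1\sum\lambda_i\tau_i=0,
\]
a contradiction. This proves (1). Both sides of \eqref{ker} therefore vanish, and (2) follows.

For (3), differentiate the constant $\abs{\nabla A}^2$ twice to get $\sum h_{ijkm}^2+\sum h_{ijk}h_{ijkmm}=0$. By the Ricci identities, $h_{ijkmm}-h_{mmijk}$ is a sum of terms $T$ and $\lambda\lambda T$. Differentiating the last formula of \eqref{eig} expresses $h_{mmijk}-\lambda_{m,ijk}$ by terms $TU_m/\lambda_{ij}$ and $TTT/(\lambda_{ij}\lambda_{kl})$. Finally $\lambda_{m,ijk}=\tau_mf_{,ijk}$ when $p=0$. Take $\Lambda=\sum h_{ijk}f_{,ijk}$.
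\end{proof}

\begin{lem}\label{isol}
Let $o\in\cX^\circ$ satisfy $df=0$. There is $g\in\cA_3$ with $g(o)\ne0$ and $\cA[1/g]=\cA_3[1/g]$. In the complex affine variety $V$ of homomorphisms $\cA[1/g]\to\mathbb C$, the point $o$ is an isolated solution of $p_1=\dots=p_4=0$.
\end{lem}
\begin{proof}
Let $N=3$ or $4$. Consider the Ricci identities, the $N$-th derivatives of $\operatorname{tr}A$, $S$ and $K$, and the $(N-1)$-th derivatives of the three identities in the proof of Lemma \ref{moments}. They form an inhomogeneous linear system for $\nabla^NA$ over $\cA_{N-1}$. At $o$, a solution of the homogeneous system is a symmetric $(N+2)$-tensor $Y$ with two properties: $Y_{ii\cdots}/\tau_i$ is independent of $i$, and $\sum_lr(\lambda_l)q_lY_{ijk\cdots}=0$ for all $r$.

By Lemma \ref{crit}(1), the second property gives $Y_{ijk\cdots}=0$ for some distinct $i,j,k$. By the first, two components of $Y$ are nonzero multiples of each other if the same indices occur an odd number of times in both. For $N=4$, each such class contains a component $Y_{ijk\cdots}$, so $Y=0$. For $N=3$ all classes but one do, so the solutions are the multiples of one real tensor.

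By Cramer's rule $\cA_4\subset\cA_3[1/g]$ with $g(o)\ne0$. Then $\cA_3[1/g]$ is stable under the $e_i$, which proves the first assertion.

Suppose now that an irreducible curve $\Gamma\subset\{p=0\}$ passes through $o$. We apply Lemma \ref{crit} in its function field, and relabel the indices freely.

\emph{Step 1: $f$ is constant on $\Gamma$.} Assume not, and let $q_1=0$. Take a place of $\Gamma$ at which $\rho=\lambda_1$ has a pole. The symbols $O$ and $\asymp$ will compare orders at this place. From $\varphi(\lambda_k)=\varphi(\rho)$, after relabelling,
\[
\lambda_k=\zeta_k\rho\,(1+O(\rho^{-2}))\quad(k\le3),\qquad\lambda_4\asymp\rho^{-3},
\]
where the $\zeta_k$ are the cube roots of unity. The quantities $\theta_k=3\rho^3\tau_k$ satisfy the same estimates as the $\lambda_k$. In particular $\sum\theta_i^2=O(1)$.

Since $\cM(x)\asymp\rho^3$, \eqref{reg} gives $q_l\asymp\rho$ for $l\ne1$. By Lemma \ref{crit}(2), $f_{,1k}=0$ for $k\ne1$, and $\tau_1f_{,jk}=O(\rho)$ for distinct $j,k\ne1$. So every component of $\nabla^2A$ whose indices do not form two pairs is $O(\rho)$.

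For $k\le3$ write $f_{,kk}=3\rho^3\theta_ks_k$, and let $s$ be an $s_k$ with the highest pole. By \eqref{hess}, $h_{iikk}=\theta_i\theta_ks_k+O(\rho)$. Then \eqref{ricci} gives
\begin{align}\label{diff}
s_i-s_k\asymp\rho\qquad(i<k\le3),
\end{align}
so $\rho=O(s)$. By \eqref{ricci} and $\sum_ih_{ii44}=0$, every component of $\nabla^2A$ with an index $4$ is $O(\rho+s\rho^{-2})$.

Put $\Lambda'=\Lambda/(3\rho^3)$. Equation \eqref{dir} for $m=4$ gives $\Lambda'=O(\rho^7+s^2/\rho)$. For $m=k\le3$ it reads
\[
\Big(3\sum_i\theta_i^2-2\theta_k^2\Big)\theta_k^2s_k^2+\theta_k\Lambda'=O(\rho^3s),
\]
so that $s_k^2=\Lambda'/(2\rho^3)+O(s^2/\rho^2)$. Taking $s_k=s$ shows that $s=O(\rho^2)$. Hence $s_i^2-s_k^2=O(s)$, and by \eqref{diff}, $s_i+s_k=O(s/\rho)$ for all three pairs. This gives $s=O(s/\rho)$, which is absurd.

\emph{Step 2: $\nabla^2A$ is constant on $\Gamma$.} By Step 1, Lemma \ref{crit}(1) and \eqref{reg}, the $\lambda_i$ and $q_l$ are real constants on $\Gamma$. Relabel so that $q_1\ne0$. By Lemma \ref{crit}(2), $f_{,23},f_{,24},f_{,34}$ are constant. By \eqref{ricci}, $f_{,kk}=\tau_k\sigma+\text{const}$ for one function $\sigma$.

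Suppose that $(\sigma,f_{,12},f_{,13},f_{,14})$ is not constant. Let $(s,z_2,z_3,z_4)\in\mathbb C^4\setminus\{0\}$ be its leading coefficient at a pole.

If $z_2\ne0$, then $q_3=q_4=0$ by Lemma \ref{crit}(2). In that case take the Hessian of \eqref{reg} with $r=(x-\lambda_1)(x-\lambda_2)$, and write $r_l=r(\lambda_l)$, $d_k=d_k(r)$. By \eqref{qi}, its leading part says that
\begin{multline}\label{form}
r_3(\tau_2z_4\xi_2+\tau_4z_2\xi_4)^2+r_4(\tau_2z_3\xi_2+\tau_3z_2\xi_3)^2\\
+d_1\Big(\tau_1s\xi_1+\sum_{j>1}z_j\xi_j\Big)^2+\sum_{j>1}d_j(z_j\xi_1+\tau_js\xi_j)^2=0
\end{multline}
for all $\xi$. Note that $r_3r_4\ne0$.

Suppose first that two of the $z_j$ are nonzero, say $z_2z_3\ne0$. The coefficient of $\xi_2\xi_3$ gives $d_1=-r_4\tau_2\tau_3\ne0$. That of $\xi_3\xi_4$ gives $z_4=0$, and that of $\xi_4^2$ gives $s\ne0$. Those of $\xi_1\xi_2$ and $\xi_1\xi_3$ give $d_2\tau_2=d_3\tau_3=-d_1\tau_1$. Now the coefficients of $\xi_2^2$ and $\xi_3^2$ give
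\[
\tau_1s^2=z_2^2/\tau_2-z_3^2/\tau_3=-\tau_1s^2,
\]
a contradiction.

So we may assume $z_3=z_4=0$. Write $z=z_2$. By \eqref{dir}, the vector
\[
\big(W_1\tau_1^2s^2+W_2z^2,\ \ W_2\tau_2^2s^2+W_1z^2,\ \ \tau_3^2(W_3s^2+6z^2),\ \ \tau_4^2(W_4s^2+6z^2)\big)
\]
is a multiple of $\tau$. Its entries therefore sum to zero, so $sz\ne0$ and $z^2/s^2<0$. Comparing the first two entries gives
\[
\tau_{12}\,(\tau_{12}^2+3\tau_3^2+3\tau_4^2)\,(\tau_1\tau_2s^2-z^2)=0 .
\]
If $z^2=\tau_1\tau_2s^2$, then $\tau_1\tau_2<0$, and hence $\tau_3\tau_4<0$. The last two entries then give $\tau_{34}\big(\tau_{34}^2+3(\tau_1+\tau_2)^2\big)=0$, which is impossible.

Hence $\tau_1=\tau_2$. As $\varphi'$ is even and injective on $(0,\infty)$, this forces $\lambda_2=-\lambda_1$, $\lambda_4=-\lambda_3$ and $\tau_3=\tau_4=-\tau_1$. Lemma \ref{moments} gives
\[
d_1=d_2=-K\tau_1^2/\lambda_3^2-\lambda_1^2W_1/6<0 .
\]
So the coefficient of $\xi_1\xi_2$ in \eqref{form} is nonzero, again a contradiction.

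\emph{Step 3.} By the case $N=3$ above, $\nabla^3A$ stays on an affine line with real direction along $\Gamma$. By \eqref{tower}, the sum of the squares of its components is constant. So $\nabla^3A$ is constant, and $\Gamma$ is a point. This contradiction proves the lemma.
\end{proof}

The next lemma replaces integration over a closed manifold. For $M\in\cY$, call a function or differential form on $M$ \emph{admissible} if its components in oriented orthonormal frames are given by continuous functions on $\cY$.

\begin{lem}\label{mean}
For every minimal set $\cY$ there are $M\in\cY$ and a linear functional $\EE$ on the admissible functions of $M$ such that
\begin{enumerate}
\item $\EE(u)>0$ if $u\ge0$ and $u\not\equiv0$;
\item $\EE(*d\Theta)=0$ if $\Theta$ is a smooth $3$-form and $\Theta,d\Theta$ are admissible.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Case 1: $\cY$ contains a regular critical jet $o\in\cX^\circ$.} Let $M$ be its hypersurface, and let $\cB$ be the algebra of germs on $M$ at $o$ of the elements of $\cA[1/g]$. It is a finitely generated domain, stable under the $e_i$. Let $m$ be the rank at $o$ of the differentials of its elements. For $u\in\cB$ we have $u\circ\exp(te_i)=\sum t^ke_i^k(u)/k!$. So the flows of the $e_i$ preserve the common kernel of these differentials, and the rank is $m$ near $o$.

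Consequently, over the local ring $\cB_o$, the four derivations $e_i$ are linear combinations of $m$ of them. The ideal $(p_1,\dots,p_4)$ of $\cB_o$ is thus generated by $m$ elements. By Lemma \ref{isol} and Krull's height theorem, $\dim\cB\le m$.

Let $F$ be the oriented frame bundle of $M$, with $\cR$, $g_0$ and $\mathcal U$ as in Lemma \ref{fg}. The principal frame identifies $F$ with $M\times SO(4)$ near $o$, so $\dim\mathcal U\le m+6$. A jet locally determines both the $SO(4)$-coordinate and the values of $\cB$. So the map $\{g_0\ne0\}\to\mathcal U(\mathbb R)$ has rank $m+6$ over points near $o$, and is a submersion there. The jets in $\cY$ with $g_0\ne0$ inject continuously into $\mathcal U(\mathbb R)$. Hence the jets of some relatively compact subset of $F$ fill a nonempty open subset of $\cY$.

Let $G$ be the group of orientation preserving isometries of $M$ that preserve $A$. Frames with equal jets are related by $G$, so (R) shows that $M/G$ is compact. The rigidity theorem for hypersurfaces gives a homomorphism $G\to SO(6)$ with discrete kernel. So $\operatorname{Ad}G$ preserves an inner product, and $G$ is unimodular.

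Choose a compactly supported $\chi\ge0$ with $\int_G\chi(hx)\,dh=1$, and put $\EE(u)=\int_M\chi u$. Then (1) holds. For a $G$-invariant vector field $X$, unimodularity gives
\[
\int_MX(\chi)=\int_G\int_MX(\chi)(x)\,\chi(hx)\,dx\,dh=\int_M\chi\,X\Big(\int_G\chi(h^{-1}\,\cdot)\,dh\Big)=0,
\]
which is (2).

\emph{Case 2: $\cY$ contains no regular critical jet.} Take any $M\in\cY$. By Lemma \ref{alpha} and compactness, $\abs{\nabla f}^2\ge c_0(f_*^2-f^2)$ with $c_0>0$. So every gradient line runs from $\Sigma_1$ to $\Sigma_2$ and has length at most $R_0=\pi/\sqrt{c_0}$. Also $f$ is a Morse--Bott function whose critical manifolds are the surfaces $\Sigma_1,\Sigma_2$. The endpoint maps from $L=\{f=0\}$ to $\Sigma_1$ and $\Sigma_2$ are circle bundles, and $M$ is their double mapping cylinder. As the $\Sigma_i$ have codimension two, $L$ and the $\Sigma_i$ are connected.

The two fibres $\mu_1,\mu_2$ generate normal cyclic subgroups of $\pi_1(L)$. Since $M$ is simply connected, together they generate $\pi_1(L)$. So $\pi_1(\Sigma_1)=\pi_1(M\setminus\Sigma_2)$ is generated by $\mu_2$. This element is nontrivial: the line field of $\lambda_3$ is defined on $M\setminus\Sigma_2$, and by Lemma \ref{alpha} it is reversed along $\mu_2$. The normal bundle of $\Sigma_1$ is the bundle of trace-free symmetric forms on $E$. It is orientable, because $E$ is defined on all of $M$. Therefore $\Sigma_1$ is a cylinder.

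Project the fibres $\mu_2$ to $\Sigma_1$. This shows that every point of $\Sigma_1$ lies on an essential loop contained in a ball of $M$ of radius $2R_0$. Choose such loops $c_k^+,c_k^-$ tending to the two ends of $\Sigma_1$. They cut off compact sets $B_k$ which exhaust $\Sigma_1$ and satisfy $\partial B_k\subset c_k^+\cup c_k^-$.

Let $M_k$ be the union of the closures of the gradient lines starting in $B_k$. These sets are compact and exhaust $M$. The fibres over $\Sigma_2$ are connected, so $\partial M_k$ lies on the gradient lines starting in $\partial B_k$. Hence $\partial M_k$ lies in two balls of radius $3R_0$.

Put $\chi_k=\max\{0,1-\operatorname{dist}(\cdot,M_k)\}$. Since $M$ is noncompact with bounded geometry, $\int\abs{\nabla\chi_k}$ is bounded and $\int\chi_k\to\infty$. Let $\EE$ be a weak limit of the functionals $u\mapsto\int\chi_ku/\int\chi_k$. Stokes' theorem gives (2). If $u\ge0$ and $u\not\equiv0$, then by (R) the integral of $u$ over every ball of some fixed radius is bounded below by a positive constant. This gives (1).
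\end{proof}

\begin{lem}\label{cartan}
Every minimal set contains a jet of Cartan's hypersurface.
\end{lem}
\begin{proof}
Take $M$ and $\EE$ from Lemma \ref{mean}. In the sums over $i<j$ below, $(i,j,k,l)$ is an even permutation. By \eqref{gauss}, the Euler form is a constant multiple of
\[
\sum_{i<j}\Omega_{ij}\wedge\Omega_{kl}=(6K-S+6)\,\mathrm{vol}.
\]
Split $TM$ into the positive and negative eigenspaces of $A$, and project the connection to the two summands. By the Chern--Weil transgression formula, the form above differs from $2\,d\omega_{12}\wedge d\omega_{34}$ by the differential of an admissible form. Here $-d\omega_{12}$ and $-d\omega_{34}$ are the curvature forms of the summands, so they are smooth everywhere.

Let $\eta(f)$ vanish near $-f_*$ and equal $1$ near $f_*$. The form
\[
d\omega_{12}\wedge\omega_{34}-d(\eta\,\omega_{12}\wedge\omega_{34})
\]
equals $d\omega_{12}\wedge\omega_{34}$ near $\Sigma_1$ and $\omega_{12}\wedge d\omega_{34}$ near $\Sigma_2$. So it is a smooth admissible primitive of $d\omega_{12}\wedge d\omega_{34}$. Lemma \ref{mean} now gives
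\begin{align}\label{SK}
S=6K+6 .
\end{align}

On the regular set let $\Theta=-\sum_{i<j}\omega_{ij}\wedge\Omega_{kl}$. This is a linear combination of the form of \cite{TY} and one of the weighted forms of \cite{GLLY}. By the Bianchi identity,
\[
d\Theta=\sum_{i<j}\Big(\Omega_{ij}+\sum_m\omega_{im}\wedge\omega_{mj}\Big)\wedge\Omega_{kl}.
\]
The coefficient of $q_l^2$ is $\sum_{k\ne l}(1+\lambda_k\lambda_l)/(\lambda_{ik}\lambda_{jk})=0$. With \eqref{SK} we get
\[
*d\Theta=\sum_kQ_kp_k^2,\qquad *(df\wedge\Theta)=\sum_kX_kp_k^2,
\]
where, with $\{i,j,k,l\}=\{1,2,3,4\}$,
\[
Q_k=-\sum_{l\ne k}\frac{(1+\lambda_k\lambda_l)\tau_i\tau_j}{\lambda_{ik}\lambda_{jk}},\qquad X_k=\sum_{i\ne k}\frac{(1+\lambda_j\lambda_l)\tau_i}{\lambda_{ik}}.
\]

We claim that $Q_k>0$. Put $\delta=P_1P_2P_3P_4>0$. We have $\sum P_l=8f$, $\sum\lambda_lP_l=S^2-16K$ and $\sum P_l/\lambda_l=-f^2/K$. Therefore
\begin{align*}
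\delta Q_k&=K\sum_lP_l\,(\lambda_l-\lambda_l^{-1}-\lambda_k+\lambda_k^{-1})\\
&=K(S^2-16K)+f^2-8Kf(\lambda_k-\lambda_k^{-1}).
\end{align*}
Substitute $f=\varphi(\lambda_k)$ and \eqref{SK}, and put $y=\lambda_k^2$:
\[
y\delta Q_k=y^2(y-4K-3)^2+9K^2+Ky\big[36K^2+18K+6+(17K+28)y-6y^2\big].
\]
Two principal curvatures are positive and two are negative, so $y<2S/3=4K+4$. The bracket is concave in $y$, is positive at $y=0$, and equals $8K^2+6K+22$ at $y=4K+4$. This proves the claim.

Near $\Sigma_1$, the only unbounded terms in $X_1$ and $X_2$ are $(1+\lambda_3\lambda_4)\tau_2/\lambda_{21}$ and $(1+\lambda_3\lambda_4)\tau_1/\lambda_{12}$, and both are positive. The functions $X_3,X_4$ are bounded there, because $\tau_1+\tau_2$ and $\lambda_{12}\tau_1$ are. So $X_k\ge-C$ for $f\le0$, and by symmetry $X_k\le C$ for $f\ge0$. Since $M$ is complete and $\nabla^2f$ is bounded, we also have $\abs{\nabla f}^2\le C(f_*-\abs f)$.

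For small $\varepsilon>0$, choose a smooth even function $\eta_\varepsilon\ge0$ with compact support in $(-f_*,f_*)$. We require that it be nonincreasing in $\abs f$, equal to $1$ for $\abs f\le f_*-\varepsilon$, and that $(f_*-\abs f)\abs{\eta_\varepsilon'}\le\varepsilon$. Lemma \ref{mean}, applied to $\eta_\varepsilon(f)\Theta$, gives
\[
\EE\Big(\eta_\varepsilon\sum Q_kp_k^2\Big)=-\EE\Big(\eta_\varepsilon'\sum X_kp_k^2\Big)\le C^2\varepsilon\,\EE(1).
\]
Letting $\varepsilon\to0$ and using Lemma \ref{mean}(1), we find $df=0$. So $M$ is isoparametric with $S>4$.
\end{proof}

It remains to exclude hypersurfaces that only approach Cartan's at infinity.

\begin{lem}\label{rigid}
A jet $o\in\cX^\circ$ of Cartan's hypersurface is isolated in $\cX^\circ$.
\end{lem}
\begin{proof}
At $o$ we have $\lambda=(a,b,-b,-a)$ with $a=\sqrt2+1$ and $b=\sqrt2-1$, and $8\sqrt2\,\tau=(1,-1,-1,1)$. By \eqref{reg} and Lemma \ref{crit}(1), after reversing the normal if necessary,
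\[
q_2=q_4=0,\qquad q_1^2=4\sqrt2\,b,\qquad q_3^2=4\sqrt2\,a .
\]
The algebra $\cA$ is generated by $\lambda_i^{\pm1}$, $\lambda_{ij}^{-1}$, the $p_k$, the $q_l$ and their iterated derivatives. All of these are locally constant on Cartan's hypersurface. Hence the $e_i$ preserve the maximal ideal $\mathfrak m$ of $o$ in $\cA[1/g]$, and also $\mathfrak m^2$. We compute modulo $\mathfrak m^2$.

Put $u=f/(8\sqrt2)$ and $u_k=e_k(u)$. From \eqref{reg} with $r=1$ and $r=x$,
\[
q_1^2\equiv4\sqrt2\,b-4u,\qquad q_3^2\equiv4\sqrt2\,a+4u .
\]
Then \eqref{ql} for $l=1,3$ and \eqref{qi} for $(i,l)=(1,3),(3,1)$ give
\begin{gather*}
2\sqrt2\,h_{1234}\equiv-au_1q_1-u_3q_3\equiv bu_3q_3-u_1q_1,\\
2\sqrt2\,u_{,24}\equiv(1-3\sqrt2)u_1q_3-u_3q_1\equiv u_1q_3-(1+3\sqrt2)u_3q_1 .
\end{gather*}
Thus $u_1q_1+u_3q_3\equiv0\equiv u_1q_3-u_3q_1$, so $u_1\equiv u_3\equiv0$. It follows that $u_{,11}\equiv u_{,33}\equiv0$, and by \eqref{hess} that $h_{1133}\equiv h_{3311}\equiv0$. Now \eqref{ricci} gives $0\equiv1+\lambda_1\lambda_3\equiv-2\sqrt2\,u$.

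So $u$ and all its derivatives lie in $\mathfrak m^2$, and $q_1,q_3$ are congruent to constants. At $o$ we have $C_{12}=-C_{14}=12$. Hence \eqref{qi} for $(i,l)=(2,1),(4,1)$ gives $q_4\equiv q_2\equiv0$. Therefore $\mathfrak m=\mathfrak m^2$. The algebra $\cA[1/g]$ is finitely generated by Lemma \ref{isol}, so $o$ is isolated in $V$, and hence in $\cX^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $S\le4$, then $\nabla A=0$ by \eqref{nabla}, and $M$ is isoparametric. If $K=0$, Corollary \ref{power} applies. Otherwise, extend a piece of $M$ by Theorem \ref{ext} and consider its leaf in $\cX$. The closure of this leaf contains a minimal set, and so, by Lemma \ref{cartan}, a jet $o\in\cX^\circ$ of Cartan's hypersurface. Jets close to $o$ can be moved into $\cX^\circ$ by small rotations of the frame. By Lemma \ref{rigid}, the leaf therefore contains $o$. Hence the extension is the universal cover of Cartan's hypersurface, and by analyticity $M$ is isoparametric.
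\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} S. C. de Almeida and F. G. B. Brito, \emph{Closed 3-dimensional hypersurfaces with constant mean curvature and constant scalar curvature}, Duke Math. J. \textbf{61} (1990), 195--206.
\bibitem{ABSW} S. C. de Almeida, F. G. B. Brito, M. Scherfner and S. Weiss, \emph{On the local version of the Chern conjecture: CMC hypersurfaces with constant scalar curvature in $\mathbb S^{n+1}$}, Kragujevac J. Math. \textbf{44} (2020), 101--111.
\bibitem{CR} T. E. Cecil and P. J. Ryan, \emph{Geometry of hypersurfaces}, Springer, 2015.
\bibitem{Cha} S. Chang, \emph{On minimal hypersurfaces with constant scalar curvatures in $S^4$}, J. Differential Geom. \textbf{37} (1993), 523--534.
\bibitem{CCL} X. Cheng, Y. Chen and T. Li, \emph{Local rigidity of constant mean curvature hypersurfaces in space forms (II)}, arXiv:2609.13949.
\bibitem{CDK} S. S. Chern, M. do Carmo and S. Kobayashi, \emph{Minimal submanifolds of a sphere with second fundamental form of constant length}, Functional Analysis and Related Fields, Springer, 1970, 59--75.
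\bibitem{Cui} Q. Cui, \emph{Minimal hypersurfaces in $\mathbb S^5$ with constant scalar curvature and zero Gauss curvature are totally geodesic}, arXiv:2407.13203.
\bibitem{DGW} Q. Deng, H. Gu and Q. Wei, \emph{Closed Willmore minimal hypersurfaces with constant scalar curvature in $\mathbb S^5(1)$ are isoparametric}, Adv. Math. \textbf{314} (2017), 278--305.
\bibitem{DK} Q. Deng and Y. Kou, \emph{Closed minimal hypersurfaces in $\mathbb S^5(1)$ with constant scalar and Gauss--Kronecker curvatures}, arXiv:2607.06588.
\bibitem{Fer} D. Ferus, \emph{Totally geodesic foliations}, Math. Ann. \textbf{188} (1970), 313--316.
\bibitem{GLLY} J. Ge, T. Liu, K. Luo and W. Yan, \emph{Rigidity of closed minimal hypersurfaces in $\mathbb S^5$}, arXiv:2606.29246.
\bibitem{HXZ} C. He, H. Xu and E. Zhao, \emph{Classification of closed minimal hypersurfaces with constant scalar curvature in $\mathbb S^5$}, arXiv:2603.01181.
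\bibitem{Hir} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. \textbf{79} (1964), 109--326.
\bibitem{Law} H. B. Lawson, \emph{Local rigidity theorems for minimal hypersurfaces}, Ann. of Math. \textbf{89} (1969), 187--197.
\bibitem{PT} C. K. Peng and C. L. Terng, \emph{Minimal hypersurfaces of spheres with constant scalar curvature}, Seminar on Minimal Submanifolds, Ann. of Math. Stud. \textbf{103}, 1983, 177--198.
\bibitem{QT} C. Qian and Y. Tao, \emph{On the Bryant conjecture for minimal hypersurfaces in $S^4$}, arXiv:2610.00886.
\bibitem{Sim} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. \textbf{88} (1968), 62--105.
\bibitem{TY} Z. Tang and W. Yan, \emph{On the Chern conjecture for isoparametric hypersurfaces}, Sci. China Math. \textbf{66} (2023), 143--162.
\end{thebibliography}

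\end{document}
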